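\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
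\newcommand{\Kfl}{K^{\mathrm{fl}}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\GL}{\mathrm{GL}}

\title{Semistable superelliptic Jacobians and $\ell$-adic images of inertia}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C : y^n = f(x)$ be a superelliptic curve over a Henselian discretely valued field $K$, and suppose that its Jacobian $J$ is semistable. For every prime $\ell \neq \mathrm{char}(K)$, we find an element of inertia which acts on $T_\ell(J)$ as an explicit product of powers of transvections indexed by clusters of roots of $f$. This removes the hypotheses of prime degree and split degenerate reduction from a theorem of Yelton. When $\ell$ is the residue characteristic $p$, the exponents are multiplied by a constant $c_K$ which is independent of the curve and of its genus. We prove that $c_K = 1$ if $2v(p) < p - 1$ and that $c_K \leq 2p^7 v(p)^2$ in general. The main step is to show that the torsion points of all $p$-divisible groups together generate a field containing only finitely many $p$-power roots of a uniformizer.
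\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a Henselian field with normalized discrete valuation $v$, uniformizer $\pi$, residue characteristic $p \geq 0$, and inertia group $I_K$. We fix an integer $n \geq 2$ and a prime $\ell$, both invertible in $K$. We allow $p \mid n$ and $\ell = p$. Our aim is to write the action of a suitable element of $I_K$ on the $\ell$-adic Tate module of a superelliptic Jacobian in terms of transvections. The results are stated in \S\ref{sec results}, after some definitions.

\subsection{Superelliptic curves and their $\ell$-adic Galois actions}

Let $C/K$ be the smooth projective curve given by
\[
y^n = f(x) = f_0 \prod_{z \in \RR} (x - z)^{r_z},
\]
where $\RR \subset \bar K$ is the set of roots of $f \in K[x]$ and no prime divides $n$ and all the $r_z$. We assume that $C$ has positive genus and that its Jacobian $J$ has semistable reduction; the latter always holds after a finite extension of $K$. Let $\rho_\ell$ be the Galois action on $T_\ell(J)$, and let $\mathbb{T}_\ell \subset T_\ell(J)$ be the toric part (see \S\ref{sec background}).

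Fix a compatible system of primitive roots of unity $\zeta_m$. Let $\zeta$ be the automorphism $(x,y) \mapsto (x, \zeta_n y)$ of $C_{\bar K}$, acting on $J$ by pushforward of divisors. The $\zeta_m$ allow us to regard the Weil pairing $e_\ell$ on $T_\ell(J)$ as $\zz_\ell$-valued; its sign is normalized by (\ref{eq PL}) below. For $\fw \in T_\ell(J)$ and $m \in \qq$, define an automorphism of $T_\ell(J) \otimes \qq$ by
\[
t_\fw^m : \fv \mapsto \fv + m\, e_\ell(\fv, \fw) \fw .
\]

Yelton \cite[Theorem 1.3]{Y} expresses the action of an element of $I_K$ as a product of such maps, for all $\ell$ and $p$, when $n$ is prime and $C$ has split degenerate reduction. His proof uses Mumford uniformization, which is available only for that reduction type. For other reduction types and $\ell \neq p$, the inertia action on $T_\ell(J) \otimes \qq$ is described through clusters by Dokchitser, Dokchitser, Maistret and Morgan \cite{DDMM} when $n = 2 \neq p$, and by Lorenzo Garc\'ia and Pacetti \cite{LP} when $p \nmid n$. For $n = p = 2$, Fiore and Yelton \cite{FY} determine the toric rank.

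The case $\ell = p$ is of a different nature, because inertia then acts with infinite image on the abelian part of the reduction. Paugam \cite{Pa} studies a $p$-adic counterpart of the exponential of monodromy with rational coefficients. What we need is an actual element of $I_K$ which acts by monodromy alone, with exponents that remain under control as the genus grows.

\subsection{Clusters and splitting intervals} \label{sec clusters}

As in \cite{DDMM}, a \emph{cluster} is a nonempty intersection $\fs$ of $\RR$ with a disc. If $\#\fs \geq 2$, its \emph{depth} is $d(\fs) = \min_{z, z' \in \fs} v(z - z')$. If $\fs \neq \RR$, its \emph{parent} $\fs'$ is the smallest cluster strictly containing it, and $\fs$ is a \emph{child} of $\fs'$. Let $\mathfrak{C}$ be the set of clusters $\fs \neq \RR$ with $\#\fs \geq 2$. We put
\[
f_\fs = \prod_{z \in \fs} (x - z)^{r_z}, \qquad r(\fs) = \deg f_\fs, \qquad n_\fs = \gcd(n, r(\fs)).
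\]

\begin{dfn}
Let $\fs \in \mathfrak{C}$ and $k \mid n_\fs$. Choose $a \in \fs$ and expand
\begin{equation} \label{eq series}
\prod_{z \in \fs} \Big(1 - \frac{z - a}{x - a}\Big)^{r_z/k} = \sum_{i \geq 0} b_i (x-a)^{-i}, \qquad
\prod_{z \in \RR \smallsetminus \fs} \Big(1 - \frac{x - a}{z - a}\Big)^{r_z/k} = \sum_{i \geq 0} b_i' (x-a)^{i}.
\end{equation}
The \emph{splitting interval} $S_{\fs,k}$ is the (possibly empty) set of real numbers $t$ with
\[
\max\Big\{d(\fs'),\, -\liminf_i \frac{v(b_i')}{i}\Big\} < t < \min\Big\{d(\fs),\, \liminf_i \frac{v(b_i)}{i}\Big\}.
\]
Writing $|\cdot|$ for length and $\mu$ for the M\"obius function, we set
\[
m_{\fs,k} = \frac{k}{n} \sum_{k \mid k' \mid n_\fs} \mu(k'/k)\, |S_{\fs,k'}| .
\]
\end{dfn}

We will see in \S\ref{sec berk} that $m_{\fs,k}$ is a nonnegative rational number independent of $a$.

Let $C^\an$ be the Berkovich analytification of $C$ over a completed algebraic closure $\cc_K$. Suppose that $S_{\fs,k} = (t_1, t_2)$ is nonempty. Then $C^\an$ is covered by the open sets $W_+ = \{v(x - a) > t_1\}$ and $W_- = \{v(x - a) < t_2\}$, the second of which includes the points over $\infty$. The series (\ref{eq series}) provide an analytic function $g(x)$ on the annulus $t_1 < v(x-a) < t_2$ with $g^k = f$. Hence $W_+ \cap W_-$ is the disjoint union of the sets
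\[
U_j = \{y^{n/k} = \zeta_k^j g(x)\} = \zeta^j(U_0), \qquad 0 \leq j < k.
\]
For $m$ invertible in $K$, consider the line bundle whose sections are the pairs $(s_+, s_-)$ of functions on $W_+$ and $W_-$ with $s_+ = \zeta_m s_-$ on $U_0$ and $s_+ = s_-$ on the other $U_j$. These bundles form an element $\fw_{\fs,k} \in \varprojlim_m J[m]$, and we use the same symbol for its component in $T_\ell(J)$. Another choice of $g$ changes it by a power of $\zeta$. If $S_{\fs,k}$ is empty, we put $\fw_{\fs,k} = 0$.

When $n$ is prime we borrow the terminology of \cite{FY}. A cluster $\fs$ is \emph{viable} if $\fs \in \mathfrak{C}$, $n_\fs = n$ and $S_{\fs,n} \neq \varnothing$. It is \emph{\"ubereven} if it and all its children are viable.

\subsection{Main results} \label{sec results}

Fix a complete discretely valued extension $\breve K/K$ with uniformizer $\pi$ and algebraically closed residue field. Suppose that $\mathrm{char}(K) = 0$ and $p > 0$. Let $\Kfl$ be the extension of $\breve K$ generated by the torsion points of all $p$-divisible groups over $\OO_{\breve K}$, and define
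\[
c_K = \sup \{p^j : \pi^{1/p^j} \in \Kfl\}.
\]

\begin{thm} \label{thm constant}
Let $e = v(p)$, and let $e_p$ be the largest power of $p$ dividing $e$.
\begin{enumerate}[(a)]
\item We have $c_K \leq 2p^7 e\, e_p$. In particular, $c_K$ is finite.
\item If $2e < p - 1$, then $c_K = 1$.
\end{enumerate}
\end{thm}

\begin{thm} \label{thm main}
Put $c = 1$ if $\ell \neq p$ and $c = c_K$ if $\ell = p$. There is an element $\sigma \in I_K$, depending only on $K$ and $\ell$, such that for every curve $C$ as above we have $\rho_\ell(\sigma) = P^c$, where $P$ is the product of commuting factors
\begin{equation} \label{eq main}
P = \prod_{\fs \in \mathfrak{C}} \ \prod_{1 < k \mid n_\fs} \ \prod_{j = 0}^{k-1} t_{\zeta^j \fw_{\fs,k}}^{\,m_{\fs,k}} .
\end{equation}
Moreover, the following hold.
\begin{enumerate}[(a)]
\item Suppose that $\ell = p$ and that the abelian part of the reduction of $J$ is ordinary or zero. Then $\rho_p(I_K)$ contains $P$ if $p$ is odd or $\sqrt{-1} \in K$, and it always contains $P^2$.
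\item The elements $\zeta^j \fw_{\fs,k}$ span $\mathbb{T}_\ell$ over $\zz_\ell$. Suppose that $n$ is a prime dividing neither $\deg f$ nor any $r_z$. Then the $\fw_{\fs,n}$ with $\fs$ viable but not \"ubereven form a basis of $\mathbb{T}_\ell$ over $\zz[\zeta_n] \otimes \zz_\ell$. For suitable choices of the roots $g$, each \"ubereven $\fs$ satisfies $\fw_{\fs,n} = \sum_\fc \fw_{\fc,n}$, where $\fc$ runs over the children of $\fs$.
\item If $S_{\fs,k} \neq \varnothing$, the image of $\sum_{j=0}^{k-1} j \zeta^j \fw_{\fs,k}$ in $J[k]$ is the class of the divisor $\frac{1}{k} \mathrm{div}(f_\fs)$.
\end{enumerate}
\end{thm}

\begin{rmk} \label{rmk sharp}
The constant cannot be dropped in general.
\begin{enumerate}[(a)]
\item The same $\sigma$ acts as the $c$th power of the monodromy transformation for every semistable abelian variety over $\breve K$, and in that class $c_K$ is optimal (Proposition \ref{prop universal}).
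\item If $K/\qq_p$ is finite and contains $\zeta_{p^j}$, then $K(\pi^{1/p^j})/K$ is abelian, so Lubin--Tate theory gives $c_K \geq p^j$. Thus Theorem \ref{thm constant}(b) fails for $e = p-1$, and any bound for $c_K$ in terms of $e$ must grow at least linearly. We have not determined the exact value of $c_K$ when $2e \geq p - 1$.
\item The square in Theorem \ref{thm main}(a) is needed. As $\sqrt 2 \in \qq_2(\zeta_8)$, the unipotent elements in the $2$-adic Galois image of the Tate curve over $\qq_2$ with parameter $4$ are even powers of $P$. For the same reason, the automorphism described in \cite[Remark 1.4]{Y} does not exist for $K = \qq_2$.
\end{enumerate}
\end{rmk}

\begin{rmk}
The exponents in (\ref{eq main}) often take a simpler form.
\begin{enumerate}[(a)]
\item If $p \nmid k$, the binomial series $(1+X)^{1/k}$ has integral coefficients, so $S_{\fs,k} = (d(\fs'), d(\fs))$. If $p \nmid n$, only $k = n_\fs$ contributes, with exponent $\frac{n_\fs}{n}(d(\fs) - d(\fs'))$.
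\item If $p \mid k$, that series converges exactly for $v(X) > \theta := v(k) + \frac{v(p)}{p-1}$. Hence $S_{\fs,k} \supseteq (d(\fs') + \theta, d(\fs) - \theta)$. Equality holds if $v(kb_1) = d(\fs)$ and $v(kb_1') = -d(\fs')$, since then each series in (\ref{eq series}) is $(1+X)^{1/k}$ for a coordinate $X$ identifying the relevant disc with the open unit disc.
\item In the setting of \cite{Y}, $f$ is, up to an $n$th power, a product of functions $((x - \alpha_i)/(x - \beta_i))^{m_i}$, with the denominator omitted for $\beta_0 = \infty$. Such a function is locally an $n$th power precisely outside the closed tube of radius $\frac{n v(n)}{n-1}$ around the axis from $\alpha_i$ to $\beta_i$. These tubes are disjoint \cite[Theorem 3.3]{Y}. So the splitting intervals are the segments of the cluster tree outside the tubes, and their lengths are the exponents of \cite{Y} (compare \cite[Lemma 6.2]{Y}).
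\item For $y^2 = (x^2 - p)(x^3 - 1)$ over $\qq_p$ with $p \geq 5$, only $\fs = \{\pm\sqrt p\}$ contributes, and $m_{\fs,2} = \frac12$. Thus $\rho_p(I_K)$ contains the transvection with respect to a primitive vector. This curve is not degenerate, and its abelian part is supersingular if $p \equiv 2 \pmod 3$.
\end{enumerate}
\end{rmk}

\subsection{Outline of the paper}

In \S\ref{sec background} we recall the uniformization of semistable abelian varieties and the monodromy operator $N$. In \S\ref{sec berk} we show that $1 + N = P$. Theorem \ref{thm constant} is proved in \S\ref{sec flat}. Its proof starts from a root of $\pi$ lying in the field cut out by a $p$-divisible group, and turns it into a linear quotient of the Lie algebra of the Galois image, which Breuil--Kisin modules can then bound. We deduce the formula for $\rho_\ell(\sigma)$ in \S\ref{sec proof}, and we prove parts (b) and (c) of Theorem \ref{thm main} in \S\ref{sec torsion}.

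\section{Background on uniformization and monodromy} \label{sec background}

The absolute Galois group of $\breve K$ maps into $I_K$, compatibly with the actions on Tate modules. We may therefore assume from now on that $K = \breve K$. We write $\ff$ for the residue field and $G_F$ for the absolute Galois group of a field $F$. Fix compatible roots $\pi^{1/\ell^i}$, and define the surjective cocycle $\kappa : G_K \to \zz_\ell$ by $\tau(\pi^{1/\ell^i}) = \zeta_{\ell^i}^{\kappa(\tau)} \pi^{1/\ell^i}$.

\subsection{Semistable abelian varieties}

Let $A/K$ be a semistable abelian variety. By Raynaud's uniformization (see \cite{BL}), there are an extension $\tilde A$ of an abelian scheme $B$ by a split torus $T$ over $\OO_K$ and a lattice $\Lambda \subset \tilde A(K)$ such that $A(\bar K) = \tilde A(\bar K)/\Lambda$ as Galois modules. Let $X_*$ be the cocharacter group of $T$. The valuation identifies $\tilde A(K)/\tilde A(\OO_K)$ with $X_*$, which gives a homomorphism $\nu : \Lambda \to X_*$.

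The toric part is $\mathbb{T}_\ell = T_\ell(T)$, which we identify with $X_* \otimes \zz_\ell$ using the $\zeta_m$. Lifting a point of $A[m]$ to $\tilde A$ and raising it to the $m$th power defines a map $\phi : T_\ell(A) \to \Lambda \otimes \zz_\ell$ which kills $\mathbb{T}_\ell$. The \emph{monodromy operator} is $N = \nu \circ \phi \in \End(T_\ell(A))$; it satisfies $N^2 = 0$. The following decomposition is due to Raynaud \cite{R2}.

\begin{prop} \label{prop Raynaud}
There are an $\ell$-divisible group $\GG$ over $\OO_K$, filtered with graded pieces $T[\ell^\infty]$, $B[\ell^\infty]$ and $\Lambda \otimes \qq_\ell/\zz_\ell$, and an isomorphism of $\zz_\ell$-modules $T_\ell(\GG) \cong T_\ell(A)$, such that the two Galois actions are related by
\[
\rho_\ell(\tau) = \rho_\GG(\tau) + \kappa(\tau) N, \qquad \tau \in G_K.
\]
\end{prop}

\begin{proof}
Write $\lambda \in \Lambda$ as $\lambda_0 \cdot \nu(\lambda)(\pi)$ with $\lambda_0 \in \tilde A(\OO_K)$. For $m = \ell^i$, let $\GG[m]$ be the group scheme of pairs $(\xi, \lambda) \in \tilde A \times \Lambda$ with $\xi^m = \lambda_0$, modulo the pairs $(\lambda_0, \lambda^m)$. It is an extension of $\Lambda/\Lambda^m$ by $\tilde A[m]$, and these finite flat group schemes form an $\ell$-divisible group. The maps $(\xi, \lambda) \mapsto \xi \cdot \nu(\lambda)(\pi^{1/m})$ are compatible isomorphisms $\GG[m](\bar K) \to A[m]$. Applying $\tau$ to the image of $(\xi, \lambda)$ gives the image of $(\tau\xi, \lambda)$ multiplied by $\nu(\lambda)(\zeta_m)^{\kappa(\tau)}$.
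\end{proof}

\subsection{The Picard--Lefschetz formula}

Now let $A = J$, and let $\Gamma$ be a skeleton of $C^\an$. It is a finite metric graph, whose edges we orient. For an edge $\epsilon$, let $\epsilon^* \in H^1(\Gamma, \zz)$ send a cycle to its coefficient of $\epsilon$. We use the following standard facts (\cite[\S\S 9--12]{SGA}, \cite{BR}, \cite{Co}). We have $\Lambda = H_1(\Gamma, \zz)$ and $X_* = H^1(\Gamma, \zz) = H^1(C^\an, \zz)$. The map $T(\cc_K) = H^1(C^\an, \cc_K^\times) \to J(\cc_K)$ sends a locally constant cocycle to the line bundle that it defines. Finally,
\begin{equation} \label{eq PL}
\nu(\gamma) = \sum_\epsilon |\epsilon|\, \epsilon^*(\gamma)\, \epsilon^*, \qquad e_\ell(\fv, \fw) = \fw(\phi(\fv)) \quad \text{for } \fw \in \mathbb{T}_\ell .
\end{equation}
In particular $e_\ell$ vanishes on $\mathbb{T}_\ell \times \mathbb{T}_\ell$, the transvections $t_{\epsilon^*}$ commute, and
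\begin{equation} \label{eq edges}
1 + N = \prod_\epsilon t_{\epsilon^*}^{|\epsilon|}.
\end{equation}

\section{Clusters and the skeleton of the curve} \label{sec berk}

The goal of this section is the following.

\begin{prop} \label{prop P}
We have $1 + N = P$, and the elements $\zeta^j \fw_{\fs,k}$ span $\mathbb{T}_\ell$.
\end{prop}

We first count the components of $C^\an$ over an annulus.

\begin{lemma} \label{lemma annulus}
Let $\mathcal{A} = \{t_1 < v(x - a) < t_2\}$ be an annulus containing no root of $f$, let $\fs = \{z \in \RR : v(z - a) \geq t_2\}$, and let $k \mid n$. The following are equivalent:
\begin{enumerate}[(i)]
\item $k$ divides the number of connected components of $x^{-1}(\mathcal{A}) \subset C^\an$;
\item $f$ is the $k$th power of an analytic function on $\mathcal{A}$;
\item $k \mid r(\fs)$ and both series (\ref{eq series}) converge on $\mathcal{A}$.
\end{enumerate}
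\end{lemma}

\begin{proof}
The map $x^{-1}(\mathcal{A}) \to \mathcal{A}$ is a $\bmu_n$-torsor, so $\bmu_n$ permutes the components transitively. Condition (i) says that their stabilizer lies in $\bmu_{n/k}$. This means that the quotient torsor, which is that of $k$th roots of $f$, is trivial. Hence (i) and (ii) are equivalent.

By Motzkin's factorization theorem \cite{Mo}, every unit on $\mathcal{A}$ is uniquely of the form $b(x-a)^r h_- h_+$. Here $b \in \cc_K^\times$, $r \in \zz$, $h_-$ is a unit on the disc $v(x-a) < t_2$ with $h_-(\infty) = 1$, and $h_+$ is a unit on the disc $v(x-a) > t_1$ with $h_+(a) = 1$. For the unit $f$ we have $r = r(\fs)$, and $h_\mp$ are the $k$th powers of the series (\ref{eq series}). Uniqueness gives the equivalence of (ii) and (iii).
\end{proof}

For a cluster $\fs$ with $\#\fs \geq 2$, let $\eta_\fs$ be the point of the Berkovich line given by the smallest disc containing $\fs$. For $\fs \in \mathfrak{C}$, we identify the open segment between $\eta_{\fs'}$ and $\eta_\fs$ with $(d(\fs'), d(\fs))$ by means of $v(x - a)$, where $a \in \fs$.

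\begin{proof}[Proof (of Proposition \ref{prop P})]
We apply the simultaneous semistable reduction theorem \cite[Theorem A]{ABBR} to the map $x$, with $\RR \cup \{\infty\}$ marked. It gives a finite tree $\Sigma$, having all the $\eta_\fs$ among its vertices, such that $\Gamma = x^{-1}(\Sigma)$ is a skeleton of $C^\an$. Each open edge $\epsilon$ of $\Sigma$ is the skeleton of an annulus $\mathcal{A}$ as in Lemma \ref{lemma annulus}, and $x^{-1}(\mathcal{A})$ is a disjoint union of annuli, one for each edge over $\epsilon$.

Let $k = k(\epsilon)$ be the number of these annuli. Each has degree $n/k$ over $\mathcal{A}$, so each edge over $\epsilon$ has length $\frac kn |\epsilon|$. By the lemma, $f = g^k$ on $\mathcal{A}$. Define $W_\pm$ and $U_j$ for $\mathcal{A}$ as in \S\ref{sec clusters}. Then the $U_j$ are the annuli over $\mathcal{A}$, and the classes of the corresponding edges, suitably oriented, are the \v{C}ech classes of the indicator functions of the $U_j$ for the cover $\{W_+, W_-\}$.

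Let $\fs$ be as in the lemma, and take $a \in \fs$ if $\fs \neq \varnothing$. If $\#\fs \leq 1$, the first series in (\ref{eq series}) equals $1$, so $g$ extends to the disc $v(x-a) > t_1$. The meromorphic function $y^{n/k}/g$ on $W_+$ has $k$th power $1$ and is therefore locally constant. So the indicator functions are coboundaries and the classes vanish. The same holds if $\fs = \RR$, using $W_-$, and it is clear if $k = 1$.

The remaining edges $\epsilon$ lie in segments $(d(\fs'), d(\fs))$ with $\fs \in \mathfrak{C}$, and for them $k(\epsilon) \mid n_\fs$. The number of components over a concentric subannulus of $\mathcal{A}$ is again $k(\epsilon)$. Hence, for $k' \mid n_\fs$, Lemma \ref{lemma annulus} shows that $\epsilon$ is contained in $S_{\fs,k'}$ if $k' \mid k(\epsilon)$ and is disjoint from $S_{\fs,k'}$ otherwise. Summing over the edges of the segment and applying M\"obius inversion, we get
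\[
|S_{\fs,k'}| = \sum_{k' \mid k(\epsilon)} |\epsilon|, \qquad\qquad m_{\fs,k} = \sum_{k(\epsilon) = k} \frac kn |\epsilon|.
\]
If $k(\epsilon) = k$, the cover $\{W_+, W_-\}$ attached to $\epsilon$ refines the one attached to $S_{\fs,k}$. So the classes of the edges over $\epsilon$ are the elements $\zeta^j \fw_{\fs,k}$ for $0 \leq j < k$. Substituting in (\ref{eq edges}) gives $1 + N = P$. Finally, every $\zeta^j\fw_{\fs,k}$ lies in $\mathbb{T}_\ell$ by construction, and the classes of the edges span $H^1(\Gamma, \zz)$.
\end{proof}

\section{Roots of a uniformizer and $p$-divisible groups} \label{sec flat}

In this section we prove Theorem \ref{thm constant}, so $\mathrm{char}(K) = 0$ and $\ell = p$. Let $\chi$ be the cyclotomic character, let $v_p = v/e$, and let $G_\infty = \kappa^{-1}(0)$ be the absolute Galois group of $K_\infty = \bigcup_i K(\pi^{1/p^i})$. Let $Q$ be the module $\zz_p^2$ on which $G_K$ acts by $\left(\begin{smallmatrix} \chi & \kappa \\ 0 & 1 \end{smallmatrix}\right)$.

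\subsection{Background on Breuil--Kisin modules}

Let $\cc^\flat$ be the tilt of $\cc_K$, with ring of integers $\OO^\flat$, and let $\Ainf = W(\OO^\flat)$, with Frobenius $\varphi$. Write $W = W(\ff)$ and $W_j = W/p^j$. We embed $\fS = W[[u]]$ in $\Ainf$ by sending $u$ to the Teichm\"uller lift of $(\pi^{1/p^i})_i$. Let $E(u)$ be the Eisenstein polynomial of $\pi$ over $W$. Let $\varepsilon = (\zeta_{p^i})_i \in \OO^\flat$, and let $\ft$ generate the ideal $\varphi^{-1}([\varepsilon] - 1)\Ainf$. Then $\ft$ is a unit in $W(\cc^\flat)$. The ideal $u\ft\Ainf$ is $G_K$-stable and contains $\tau(u) - u = ([\varepsilon]^{\kappa(\tau)} - 1)u$ for all $\tau \in G_K$.

By a \emph{lattice of height $\leq h$} we mean a $G_K$-stable $\zz_p$-lattice in a crystalline representation with Hodge--Tate weights in $[0,h]$, where $\chi^{-1}$ has weight $1$. If $L$ is the Tate module of a $p$-divisible group, then $L(-1)$ has height $\leq 1$ and every $G_K$-stable submodule of $\End(L)(-1)$ has height $\leq 2$.

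\begin{thm} \label{thm BK}
For each lattice $L$ of height $\leq h$ there is a finite free $\fS$-module $\fM(L) \subset (\Ainf \otimes L)^{G_\infty}$, of the same rank as $L$ and spanning Fontaine's \'etale $\varphi$-module of $L|_{G_\infty}$, with the following properties.
\begin{enumerate}[(a)]
\item For $\fM = \fM(L)$ we have $E^h \fM \subset \fS\varphi(\fM) \subset \fM$ and $\ft^h L \subset \Ainf \fM$. One may choose $\ft$ so that $\fM(\zz_p(-1)) = \fS\ft \otimes \zz_p(-1)$.
\item We have $(\tau - 1)\fM \subset u\ft \Ainf \fM$ for all $\tau \in G_K$.
\item Every finite free $\varphi$-module $\fM$ over $\fS$ with $E\fM \subset \fS\varphi(\fM)$ is isomorphic to $\fM(L)$, where $L$ is dual to the Tate module of a $p$-divisible group over $\OO_K$.
\end{enumerate}
\end{thm}

Part (a) is due to Kisin \cite{Ki} and Liu \cite[\S3.2]{Li}. Part (b) is due to Gee, Liu and Savitt \cite{GLS}; see \cite[\S2.1]{Ba} for this formulation and for $p = 2$. For an arbitrary perfect residue field it also follows from the main theorem of \cite{BS}, because $u\ft\Ainf$ is a $\delta$-ideal containing $(\tau(u) - u)/E$. Part (c) is \cite[Theorem 2.2.7]{Ki} for odd $p$; for $p = 2$ it was proved independently by Kim \cite{Kim}, Lau and Liu.

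For $L$ of height $\leq 2$ we write $\bar L = L/pL$, $\bar\fM = \fM(L)/p$ and $\mathcal{M} = \OO^\flat \bar\fM$. Part (a) gives
\begin{equation} \label{eq sandwich}
\ft^2 \OO^\flat \otimes \bar L \subset \mathcal{M} \subset \OO^\flat \otimes \bar L.
\end{equation}

\subsection{The bound for arbitrary ramification}

We need three lemmas. The first limits how much of $Q$ can be seen in a lattice of height $\leq 2$. It is a quantitative relative of Ozeki's full faithfulness results \cite{Oz}, and the estimate on ideals that ends its proof is of the kind used by Vasiu and Zink \cite{VZ}.

\begin{lemma} \label{lemma linear}
Let $L$ be a lattice of height $\leq 2$, and let $\lambda : L \to Q(-1)/p^j$ be $G_K$-equivariant. Then the image of $L$ in the quotient $(\zz/p^j)(-1)$ of $Q(-1)/p^j$ has order at most $pe/(p-1)$.
\end{lemma}

\begin{proof}
Let the image have order $p^s$; we may assume that $s \geq 1$. The module $Q(-1)$ has a basis $q_1, q_0$ with $\tau q_1 = q_1$ and $\tau q_0 = \chi(\tau)^{-1}(q_0 + \kappa(\tau) q_1)$. It splits over $G_\infty$, so its \'etale $\varphi$-module has basis $q_1, \ft q_0$. Extend $\lambda$ linearly. For $m \in \fM(L)$ we may then write
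\[
\lambda(m) = x_1 q_1 + x_0 \ft q_0, \qquad x_0, x_1 \in W_j((u)).
\]
As $m \in \Ainf \otimes L$, we have $x_1 \in W_j((u)) \cap W_j(\OO^\flat) = W_j[[u]]$. Choose $\tau$ with $\kappa(\tau) = 1$. The coefficient of $q_1$ in $(\tau - 1)\lambda(m)$ is
\[
\tau(x_1) - x_1 + \chi(\tau)^{-1} \tau(x_0 \ft).
\]
It lies in $u\ft W_j(\OO^\flat)$ by Theorem \ref{thm BK}(b). So does $\tau(x_1) - x_1$, which is a multiple of $\tau(u) - u$. Hence $x_0 \ft \in u\ft W_j(\OO^\flat)$, and so $x_0 \in uW_j[[u]]$.

As $m$ varies, the elements $x_0$ form an ideal of $W_j[[u]]$ which spans $p^{j-s}W_j((u))$. Dividing by $p^{j-s}$, we obtain an ideal $\fa \subset uW_s[[u]]$ not contained in $(p)$. Since $\varphi(\ft) \in E\ft\,\fS^\times$, the inclusion $E^2\fM \subset \fS\varphi(\fM)$ gives $E\fa \subset \fS\varphi(\fa)$.

For $1 \leq i \leq s$, let $d_i$ be the largest integer with $\fa \subset (u^{d_i}, p^i)$. Then $d_1 \geq \dots \geq d_s \geq 1$ and $E\fa \subset (u^{pd_i}, p^i)$. For $i = 1$ this says that $e + d_1 \geq pd_1$. It follows that $e + d_i \geq pd_i$ for all $i$, so $u^e \fa \subset (u^{pd_i}, p^i)$. As $E - u^e$ is $p$ times a unit, we get $p\fa \subset (u^{pd_i}, p^i)$. For $i \geq 2$ this means that $d_{i-1} \geq pd_i$. Therefore $p^{s-1} \leq d_1 \leq e/(p-1)$.
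\end{proof}

The second lemma is a weak ramification bound valid for every $p$. The idea of passing to a field $K(\pi^{1/p^s})$ for this purpose comes from Caruso and Liu \cite{CL}.

\begin{lemma} \label{lemma element}
There is an element $\tau_0 \in G_K$ with $\chi(\tau_0) \equiv 1 \pmod{2p}$ and $v_p(\chi(\tau_0) - 1) \leq v_p(e) + 4$ such that $(\tau_0 - 1)^2 L \subset pL$ for every lattice $L$ of height $\leq 2$.
\end{lemma}

\begin{proof}
Let $K_0 = W[1/p]$ and $K_1 = K(\pi^{1/p})$. Let $F/K_1$ be generated by the points of all finite flat commutative group schemes over $\OO_{K_1}$ killed by $p$. The field $F$ contains the $p$th roots of all units of $K_1$, and in particular $\zeta_{2p}$.

By Fontaine's theorem \cite{F1}, the different of each finite subextension of $F/K_1$ has $p$-adic valuation less than $1 + \frac{1}{p-1}$. The extension $K_1/K_0$ has degree $pe$, so its different has valuation less than $1 + v_p(pe)$. The different of $K_0(\zeta_{p^j})/K_0$ has valuation $j - \frac{1}{p-1}$. Hence $\zeta_{p^j} \in F$ implies $j < v_p(e) + 5$, and we can choose $\tau_0 \in G_F$ satisfying the conditions on $\chi(\tau_0)$.

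Let $L$ have height $\leq 2$, and put $u_1 = u^{1/p}$. The module $\fN = \varphi^{-1}(\bar\fM) \subset \cc^\flat \otimes \bar L$ is free over $\ff[[u_1]]$. The cokernel of its Frobenius matrix $\Phi$ is killed by $u_1^{2e}$, so $\Psi = u_1^{pe}\Phi^{-1}$ is integral. Row and column operations transform $\left(\begin{smallmatrix} \Phi & 1 \\ 0 & \Psi \end{smallmatrix}\right)$ into $\mathrm{diag}(1, u_1^{pe})$. Hence this block matrix lifts to a matrix $V_1 \,\mathrm{diag}(1, E(u_1^p))\, V_2$ over $W[[u_1]]$ with $V_1, V_2$ invertible.

Now apply Theorem \ref{thm BK}(c) over $K_1$, whose Eisenstein polynomial is $E(u_1^p)$. It identifies $\fN$ with a saturated $\varphi$-submodule of $\fM(L')/p$, where $L'$ is dual to the Tate module of a $p$-divisible group over $\OO_{K_1}$. Extending scalars to $\cc^\flat$ and taking $\varphi$-invariants identifies $\bar L$ with a subspace of $L'/pL'$.

The element $\tau_0$ acts trivially on $L'/pL'$. So Theorem \ref{thm BK}(b) for $L'$, together with saturatedness, gives $(\tau_0 \otimes 1 - 1)\fN \subset u_1 \ft \OO^\flat \fN$. Applying $\varphi$ to this, and using Theorem \ref{thm BK}(b) for $L$, we get
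\[
(\tau_0 \otimes 1 - 1)\bar\fM \subset u\ft\mathcal{M}, \qquad (\tau_0 \otimes \tau_0 - 1)\bar\fM \subset u\ft\mathcal{M}
\]
in $\cc^\flat \otimes \bar L$. As $(\tau_0 \otimes 1)\bar\fM$ spans $\mathcal{M}$, subtracting shows that the linear map $1 \otimes (\tau_0 - 1)$ sends $\mathcal{M}$ into $u\ft\mathcal{M}$. By (\ref{eq sandwich}), $(\tau_0 - 1)^2 \bar L$ then lies in $\bar L \cap (u^2\OO^\flat \otimes \bar L) = 0$.
\end{proof}

\begin{lemma} \label{lemma Lie}
Put $\mathbf{p} = p$ if $p$ is odd and $\mathbf{p} = 4$ if $p = 2$. Let $L$ be a finite free $\zz_p$-module, let $H_1 \subset 1 + \mathbf{p}\,\End(L)$ be a closed subgroup, and let $\fh$ be the $\zz_p$-span of $\log(H_1)$. If $H_1$ acts trivially on $\fh/\mathbf{p}\fh$ by conjugation, then $H_1 = \exp(\fh)$.
\end{lemma}

\begin{proof}
For $h \in H_1$, the operator $\mathrm{ad}(\log h) = \log(\mathrm{Ad}\, h)$ maps $\fh$ into $\mathbf{p}\fh$. Thus $[\fh, \fh] \subset \mathbf{p}\fh$. By Lazard's correspondence \cite[Theorem 9.8]{DDMS}, $\exp(\fh)$ is a uniform pro-$p$ group, whose Frattini quotient is identified with $\fh/p\fh$ by the logarithm. The closed subgroup $H_1$ surjects onto this quotient, so it is the whole group.
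\end{proof}

\begin{proof}[Proof (of Theorem \ref{thm constant}(a))]
Suppose that $\pi^{1/p^j} \in \Kfl$. Taking a product of $p$-divisible groups, we may assume that $\pi^{1/p^j}$ lies in the field cut out by a single Tate module $L$, and that $\zz_p(1)$ is a direct summand of $L$.

Let $\tau_0$ be as in Lemma \ref{lemma element}, and put $\tau = \tau_0^{p^3}$. Then $b := v_p(\log\chi(\tau)) \leq v_p(e) + 7$. On any Galois module where $(\tau_0 - 1)^3$ vanishes modulo $p$, the element $\tau_0^{p^2}$ is trivial modulo $p$, and so $\tau$ is trivial modulo $p^2$. This applies to $L \oplus Q$.

Let $H_1 \subset \GL(L \oplus Q)$ be the image of the closed normal subgroup of $G_K$ generated by $\tau$. Let $\fh$ be the span of $\log(H_1)$. It is a $G_K$-stable submodule of $\End(L) \oplus \mathfrak{b}$, where $\mathfrak{b} = \zz_p E_{11} \oplus \zz_p E_{12} \subset \End(Q)$ is spanned by two matrix units. Conjugation acts on $\mathfrak{b}$ by $E_{12} \mapsto \chi E_{12}$ and $E_{11} \mapsto E_{11} - \kappa E_{12}$. Thus $\mathfrak{b} \cong Q$, and the map to the trivial quotient is the coefficient of $E_{11}$.

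Let $\fh_L$ be the image of $\fh$ in $\End(L)$, and let $\mathfrak{k}$ be the kernel of $\fh \to \fh_L$. The coefficient of $E_{11}$ in an element of $\fh$ is the scalar by which it acts on $\zz_p(1) \subset L$. Hence $\mathfrak{k} \subset \zz_p E_{12}$, and $\tau_0$ acts trivially on $\mathfrak{k}/p\mathfrak{k}$. Lemma \ref{lemma element}, applied to $\fh_L(-1)$, now gives $(\tau_0 - 1)^3 \fh \subset p\fh$. So $\tau$, and with it $H_1$, acts trivially on $\fh/p^2\fh$. By Lemma \ref{lemma Lie}, we have $H_1 = \exp(\fh)$.

If $\alpha E_{12} \in \mathfrak{k}$, its exponential therefore comes from an element $\tau' \in G_K$ which is trivial on $L$ and has $\kappa(\tau') = \alpha$. Since $\tau'$ fixes $\pi^{1/p^j}$, we get $p^j \mid \alpha$. The projection $\fh \to \mathfrak{b}$ thus induces an equivariant map $\fh_L \to Q/p^j$, whose image in $\zz/p^j$ contains $\log\chi(\tau)$. Twisting by $\chi^{-1}$ and applying Lemma \ref{lemma linear}, we obtain $p^{j-b} \leq pe/(p-1) \leq 2e$. Hence $p^j \leq 2p^7 e\, e_p$.
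\end{proof}

\subsection{The case of small ramification}

Assume now that $2e < p - 1$. We normalize the valuation $v$ on $\cc^\flat$ by $v(u) = 1$, and the valuation of a matrix is the least valuation of its entries. Put $\beta = v(\ft) = \frac{e}{p-1} < \frac12$. Superscripts on Galois groups refer to Serre's upper numbering.

The first ramification break of $K_\infty/K$ is $e + \beta$. Hence $G_K = G_\infty G_K^{e+\beta}$, and the field of norms isomorphism $G_\infty \cong G_{\ff((u))}$ identifies $G_\infty \cap G_K^e$ with $G_{\ff((u))}^e$ \cite[\S3.3]{Wi}. For $e = 1$, the next lemma follows from the ramification bound of Fontaine \cite{F2} and Abrashkin \cite{Ab}.

\begin{lemma} \label{lemma small}
Let $L$ be a lattice of height $\leq 2$.
\begin{enumerate}[(a)]
\item The group $G_\infty \cap G_K^e$ acts trivially on $\bar L$.
\item The groups $G_\infty$ and $G_K$ have the same image in $\GL(\bar L)$.
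\end{enumerate}
\end{lemma}

\begin{proof}
Fix a basis of $\bar\fM$, and let $\Phi = \Phi(u)$ and $Y_\tau$ be the matrices of $\varphi$ and of $\tau \in G_K$. Then $v(\Phi^{-1}) \geq -2e$, $v(Y_\tau - 1) \geq 1 + \beta$ and $Y_\tau \tau(\Phi) = \Phi\varphi(Y_\tau)$. As $p(1 + \beta) - 2e \geq 1 + \beta$, these imply
\[
v(\tau(\Phi)\Phi^{-1} - 1) \geq 1 + \beta.
\]
Take $\kappa(\tau) = 1$, so that $v(\tau u - u) = 1 + e + \beta$. The Taylor expansion $\tau(\Phi) \equiv \Phi + (\tau u - u)\Phi'$ modulo $(\tau u - u)^2$ now shows that $v(\Phi'\Phi^{-1}) \geq -e$. A second use of the Taylor expansion gives $v(\Phi(u')\Phi^{-1} - 1) \geq 1$ for all $u'$ in the disc $D = \{v(u' - u) \geq e + 1\}$ over $\cc^\flat$.

Let the columns of $X$ be the coordinates of a basis of $\bar L$, and let $\rho$ be the Galois action in that basis. Then $X = \Phi\varphi(X)$ and $Y_\tau \tau(X) = X\rho(\tau)$. The entries of $X$ generate the extension $F/\ff((u))$ cut out by $\bar L$, whose Galois group is $\rho(G_\infty)$. By (\ref{eq sandwich}), $v(X) \geq -2\beta$ and $v(X^{-1}) \geq 0$. So the matrix $B(u') = X^{-1}\Phi(u')\Phi^{-1}X$ satisfies $v(B - 1) \geq 1 - 2\beta > 0$ on $D$. With $\varphi$ raising entries to the $p$th power, the product $Z = B\,\varphi(B)\,\varphi^2(B) \cdots$ converges to an analytic function on $D$ with
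\[
XZ(u') = \Phi(u')\,\varphi(XZ(u')), \qquad Z(u) = 1, \qquad v(Z - 1) > 0.
\]

Pull $\mathrm{Spec}\,F$ back to $D$ along $u \mapsto u'$. The result is a $\rho(G_\infty)$-torsor, open and closed in the finite \'etale $D$-space of invertible solutions of $X' = \Phi(u')\varphi(X')$. Since $D$ is connected, $XZ$ is a section of this torsor. By the geometric description of the ramification filtration \cite{AS}, if $F$ splits over the disc $v(u' - u) \geq t + 1$, then $G^t_{\ff((u))}$ acts trivially on $F$. Taking $t = e$ proves (a).

For $\tau \in G_K$ we have $\tau u \in D$, and $\tau(X)$ is a point of the torsor over $\tau u$. So $\tau(X) = XZ(\tau u)h$ for some $h \in \rho(G_\infty)$. Then $\rho(\tau) = (X^{-1}Y_\tau X) Z(\tau u) h$ is congruent to $h$ modulo the maximal ideal of $\OO^\flat$. Both matrices have entries in $\ff_p$, so they are equal. This proves (b).
\end{proof}

\begin{proof}[Proof (of Theorem \ref{thm constant}(b))]
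Suppose that $\pi^{1/p}$ lies in the field cut out by the Tate module $L$ of a $p$-divisible group. We again assume that $\zz_p(1)$ is a direct summand of $L$. Let $H \subset \GL(L)$ be the image of $G_K$. The reductions $\bar\chi$ and $\bar\kappa$ modulo $p$ are functions on $H$. On $\ker\bar\chi$, the function $\bar\kappa$ is a homomorphism, and conjugation multiplies it by $\bar\chi$.

Let $L^\mu \subset L^0 \subset L$ be the Tate modules of the multiplicative and connected parts. The group $H$ acts on $L^\mu$ by $\chi$ and on $L/L^0$ trivially. Let $H_2$ be the kernel of its action on $L^0 \oplus L/L^\mu$. The elements of $H_2$ have the form $1 + Y$ with $Y(L) \subset L^\mu$ and $Y(L^0) = 0$, and these $Y$ form a $\zz_p$-module.

We claim that if $H' \subset \ker\bar\chi$ is a closed normal subgroup of $H$ with $\bar\kappa(H') \neq 0$, then $\bar\kappa(H' \cap H_2) \neq 0$. By Raynaud \cite[3.3.3 and 3.4.4]{R1}, the tame characters occurring in $L/pL$ are of the form $\prod_i \theta_i^{a_i}$ with $0 \leq a_i \leq e$, where $\theta_i = \theta_0^{p^i}$ are the fundamental characters of some level $r$. By the same results, since $e < p - 1$, the trivial character does not occur in $L^0$, and $\bar\chi = \prod_i \theta_i^e$ does not occur in $L/L^\mu$. If the quotient of two such characters, with exponents $a_i$ and $a_i'$, equals $\bar\chi$, then $p^r - 1$ divides $\sum_{i<r} (e - a_i + a_i')p^i$. The coefficients lie between $0$ and $2e < p - 1$, so $a_i = e$ and $a_i' = 0$ for all $i$. Therefore $\bar\chi$ does not occur in the reduction of $R = \End(L^0) \times \End(L/L^\mu)$.

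Choose $\gamma \in H$ of finite order prime to $p$ which generates $H$ modulo wild inertia. Let $\mathfrak{r}$ be the radical of the subalgebra of $R$ spanned by wild inertia. The subgroups $1 + \mathfrak{r}^i$ filter the image of wild inertia in $H/H_2$, and the graded pieces are subquotients of $R$ as $\langle\gamma\rangle$-modules. None of them has the eigenvalue $\bar\chi(\gamma)$. So the restriction of $\bar\kappa$ to the wild part of $H'$, which is nonzero, cannot factor through $H/H_2$. This proves the claim.

Since $K$ is tamely ramified over $W[1/p]$, the character $\chi$ modulo $p^2$ has its last ramification break at $e$. As $G_K = G_\infty G_K^{e+\beta}$, there is an element $\tau_1 \in G_\infty \cap G_K^e$ with $v_p(\log\chi(\tau_1)) = 1$. Let $H_1$ be the closed normal subgroup of $H$ generated by its image $h_1$. By Lemma \ref{lemma small}(a), $H_1$ acts trivially on $L/pL$ and on $\fh/p\fh$, where $\fh$ is the span of $\log(H_1)$. So $H_1 = \exp(\fh)$ by Lemma \ref{lemma Lie}. Also $\bar\kappa(H_1) = 0$, because $\tau_1$ fixes the Galois extension $K(\zeta_p, \pi^{1/p})$.

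Consider the $H$-stable module
\[
\fh' = \fh + \{Y : 1 + Y \in H_2, \ \bar\kappa(1 + Y) = 0\} \subset \End(L).
\]
Let $H'$ be the kernel of the action of $H$ on $\fh'/p\fh' \oplus \bmu_p$. Lemma \ref{lemma small}(b), applied to $\fh'(-1) \oplus \zz_p(-1)$, shows that $H$ is the product of $H'$ and the image of $G_\infty$. Hence $\bar\kappa(H') \neq 0$. By the claim, there is an element $1 + Y \in H' \cap H_2$ with $\bar\kappa(1 + Y) \neq 0$.

Let $X = \log h_1 \in \fh'$. Then $YX = 0$ and $XY = \log\chi(\tau_1)\, Y$, so
\[
(1 + Y)X(1 + Y)^{-1} - X = -\log\chi(\tau_1)\, Y.
\]
The left side lies in $p\fh'$, so $Y \in \fh'$. Write $Y = Y_1 + Y_2$ with $Y_1 \in \fh$, $1 + Y_2 \in H_2$ and $\bar\kappa(1 + Y_2) = 0$. Then $1 + Y_1 \in H_2$, and $1 + Y_1 = \exp(Y_1) \in H_1$. Thus $\bar\kappa(1 + Y) = \bar\kappa(1 + Y_1) + \bar\kappa(1 + Y_2) = 0$, a contradiction.
\end{proof}

\section{Proof of the formula for the action of inertia} \label{sec proof}

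By Proposition \ref{prop P}, the identity $\rho_\ell(\sigma) = P^c$ of Theorem \ref{thm main} is a special case of the following.

\begin{prop} \label{prop universal}
Let $c$ be as in Theorem \ref{thm main}. There is an element $\sigma \in G_K$ which acts as $1 + cN = (1+N)^c$ on $T_\ell(A)$ for every semistable abelian variety $A/K$. If $\ell = p$, there is such an $A$ for which $1 + bN \in \rho_p(G_K)$ only if $b \in c\zz_p$.
\end{prop}

\begin{proof}
If $\ell \neq p$, every $\ell$-divisible group over $\OO_K$ is constant, and we take any $\sigma$ with $\kappa(\sigma) = 1$. If $\ell = p$, then $\Kfl$ contains $\bmu_{p^\infty}$, so $\kappa$ is a homomorphism on $G_{\Kfl}$. By Theorem \ref{thm constant}, its image is the nonzero subgroup $c_K\zz_p$. We take $\sigma \in G_{\Kfl}$ with $\kappa(\sigma) = c_K$. In both cases, Proposition \ref{prop Raynaud} gives $\rho_\ell(\sigma) = 1 + cN$.

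For the last statement, note that $\pi^{1/c}$ lies in the field generated by the points of a finite flat commutative group scheme of $p$-power order over $\OO_K$. By a theorem of Raynaud \cite[Th\'eor\`eme 3.1.1]{BBM}, this group scheme embeds in an abelian scheme $B$. Let $A$ be the product of $B_K$ with the Tate curve of parameter $\pi$, whose Tate module is $Q$. If $\rho_p(\tau) = 1 + bN$, then $\kappa(\tau) = b$ and $\tau$ is trivial on $T_p(B)$. So $\tau$ fixes $\pi^{1/c}$, and $b \in c\zz_p$.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{thm main}(a))]
Here the group $\GG$ of Proposition \ref{prop Raynaud} is an extension of a constant group by a power of $\bmu_{p^\infty}$. Its torsion points are therefore defined over the field $F$ generated by all $p$-power roots of units of $\OO_K$. So $\rho_p(\tau) = P^{\kappa(\tau)}$ for $\tau \in G_F$, and it remains to find $\kappa(G_F)$.

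Suppose that $\pi^{1/p^j} \in F$, and let $\Delta = \chi(G_K)$. By Kummer theory over $K(\bmu_{p^\infty})$, there is an element $w \in \OO_K^\times \otimes \qq_p/\zz_p$ such that the class $\pi \otimes p^{-j} - w \in H^1(G_K, \bmu_{p^\infty})$ comes from $H^1(\Delta, \bmu_{p^\infty})$. Taking valuations shows that this class has order at least $p^j$. If $\Delta$ is procyclic with generator $\delta$, then $H^1(\Delta, \bmu_{p^\infty})$ embeds in $\bmu_{p^\infty}/(\delta - 1)\bmu_{p^\infty} = 0$, so $j = 0$ and $\kappa(G_F) = \zz_p$. This is the case if $p$ is odd or $\sqrt{-1} \in K$. If $\Delta$ is not procyclic, then $p = 2$ and $\Delta$ contains the central element $-1$. The cohomology group is then killed by $2$, so $j \leq 1$ and $2 \in \kappa(G_F)$.
\end{proof}

\section{The toric part and torsion points of the Jacobian} \label{sec torsion}

\begin{proof}[Proof (of Theorem \ref{thm main}(b))]
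The first statement is part of Proposition \ref{prop P}. Now let $n$ be a prime dividing neither $\deg f$ nor any $r_z$. Let $\Sigma_1 \subset \Sigma$ be the convex hull of the points $\eta_\fs$, and let $\Gamma_1 = x^{-1}(\Sigma_1)$. We saw in \S\ref{sec berk} that the edges of $\Gamma$ outside $\Gamma_1$ have class zero, so $H_1(\Gamma_1, \zz) = H_1(\Gamma, \zz)$.

Let $Z \subset \Sigma_1$ be the closed set of points with only one preimage. Its complement consists of the points near which $f$ is an $n$th power. This complement meets the open segment attached to $\fs$ in $S_{\fs,n}$ if $\fs$ is viable, and misses that segment otherwise.

We claim that $\eta_\fs \notin Z$ if and only if $\fs$ is \"ubereven. Suppose that $f$ is an $n$th power near $\eta_\fs$. Lemma \ref{lemma annulus}, applied to thin annuli adjacent to $\eta_\fs$, shows that $n$ divides $r(\fs)$ and $r(\fc)$ for each child $\fc$. By our hypothesis these clusters then lie in $\mathfrak{C}$, and by the same lemma they are viable. Conversely, let $\fs$ be \"ubereven. The second series (\ref{eq series}) for $\fs$ gives an $n$th root of $f/f_\fs$ near $\eta_\fs$, and the first series for each child $\fc$ gives an $n$th root of $f_\fc$ there. Their product is an $n$th root of $f$, which proves the claim. In particular $\eta_\RR \in Z$, so $Z \neq \varnothing$.

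The components of $\Sigma_1 \smallsetminus Z$ are contractible. Thus $\Gamma_1$ consists of $n$ copies of $\Sigma_1$, glued along $Z$ and permuted cyclically by $\zeta$. We choose the roots $g$ so that the sets $U_0$ all correspond to the same copy. As $\Sigma_1$ is a tree, we have $H_1(Z) = 0$ and $H_1(\Sigma_1, Z) \cong \tilde H_0(Z)$. The exact sequence of the pair $(\Gamma_1, Z)$ therefore identifies $H_1(\Gamma_1, \zz)$ with the kernel of the sum map $H_1(\Sigma_1, Z)^n \to H_1(\Sigma_1, Z)$. Dually,
\[
H^1(\Gamma, \zz) \cong H^1(\Sigma_1, Z) \otimes \zz[\zeta_n].
\]
The group $H^1(\Sigma_1, Z)$ has one generator for each nonempty interval $S_{\fs,n}$, corresponding to $\fw_{\fs,n}$. It has one relation for each vertex $\eta_\fs \notin Z$, namely $\fw_{\fs,n} = \sum_\fc \fw_{\fc,n}$. These relations successively eliminate the generators with $\fs$ \"ubereven, and the others form a basis.
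\end{proof}

\begin{proof}[Proof (of Theorem \ref{thm main}(c))]
We use the notation of \S\ref{sec clusters}. The series (\ref{eq series}) give a factorization $g = g_- g_+$, where $g_\pm$ is meromorphic on $W_\pm$, $g_-^k = f_\fs$ and $g_+^k = f/f_\fs$. Put $s_+ = y^{n/k}/g_+$ and $s_- = g_-$. On $U_j$ we have $s_+ = \zeta_k^j s_-$. So $(s_+, s_-)$ is a meromorphic section of the line bundle which represents $\sum_j j\zeta^j \fw_{\fs,k}$ in $J[k]$. Since $s_+^k = s_-^k = f_\fs$, the divisor of this section is $\frac1k \mathrm{div}(f_\fs)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} A. Abbes and T. Saito, \emph{Ramification of local fields with imperfect residue fields}, Amer. J. Math. 124 (2002).

\bibitem{Ab} V. Abrashkin, \emph{Ramification in \'etale cohomology}, Invent. Math. 101 (1990).

\bibitem{ABBR} O. Amini, M. Baker, E. Brugall\'e and J. Rabinoff, \emph{Lifting harmonic morphisms I}, Res. Math. Sci. 2 (2015).

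\bibitem{BR} M. Baker and J. Rabinoff, \emph{The skeleton of the Jacobian, the Jacobian of the skeleton, and lifting meromorphic functions from tropical to algebraic curves}, Int. Math. Res. Not. (2015).

\bibitem{Ba} R. Bartlett, \emph{On the irreducible components of some crystalline deformation rings}, arXiv:1904.12548.

\bibitem{BBM} P. Berthelot, L. Breen and W. Messing, \emph{Th\'eorie de Dieudonn\'e cristalline II}, Lecture Notes in Math. 930 (1982).

\bibitem{BS} B. Bhatt and P. Scholze, \emph{Prismatic $F$-crystals and crystalline Galois representations}, Camb. J. Math. 11 (2023).

\bibitem{BL} S. Bosch and W. L\"utkebohmert, \emph{Degenerating abelian varieties}, Topology 30 (1991).

\bibitem{CL} X. Caruso and T. Liu, \emph{Some bounds for ramification of $p^n$-torsion semi-stable representations}, J. Algebra 325 (2011).

\bibitem{Co} R. Coleman, \emph{The monodromy pairing}, Asian J. Math. 4 (2000).

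\bibitem{DDMS} J. Dixon, M. du Sautoy, A. Mann and D. Segal, \emph{Analytic pro-$p$ groups}, 2nd ed., Cambridge Univ. Press (1999).

\bibitem{DDMM} T. Dokchitser, V. Dokchitser, C. Maistret and A. Morgan, \emph{Arithmetic of hyperelliptic curves over local fields}, Math. Ann. 385 (2023).

\bibitem{FY} L. Fiore and J. Yelton, \emph{Clusters, toric ranks, and 2-ranks of hyperelliptic curves in the wild case}, arXiv:2403.19700.

\bibitem{F1} J.-M. Fontaine, \emph{Il n'y a pas de vari\'et\'e ab\'elienne sur $\zz$}, Invent. Math. 81 (1985).

\bibitem{F2} J.-M. Fontaine, \emph{Sch\'emas propres et lisses sur $\zz$}, Proc. Indo-French Conference on Geometry (1993).

\bibitem{GLS} T. Gee, T. Liu and D. Savitt, \emph{The Buzzard--Diamond--Jarvis conjecture for unitary groups}, J. Amer. Math. Soc. 27 (2014).

\bibitem{SGA} A. Grothendieck, \emph{Mod\`eles de N\'eron et monodromie}, SGA 7 I, Expos\'e IX, Lecture Notes in Math. 288 (1972).

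\bibitem{Kim} W. Kim, \emph{The classification of $p$-divisible groups over $2$-adic discrete valuation rings}, Math. Res. Lett. 19 (2012).

\bibitem{Ki} M. Kisin, \emph{Crystalline representations and $F$-crystals}, Progr. Math. 253 (2006).

\bibitem{Li} T. Liu, \emph{Torsion $p$-adic Galois representations and a conjecture of Fontaine}, Ann. Sci. \'Ecole Norm. Sup. 40 (2007).

\bibitem{LP} E. Lorenzo Garc\'ia and A. Pacetti, \emph{Galois representations of superelliptic curves II}, arXiv:2612.30474.

\bibitem{Mo} E. Motzkin, \emph{La d\'ecomposition d'un \'el\'ement analytique en facteurs singuliers}, Ann. Inst. Fourier 27 (1977).

\bibitem{Oz} Y. Ozeki, \emph{On Galois equivariance of homomorphisms between torsion potentially crystalline representations}, arXiv:1304.2095.

\bibitem{Pa} F. Paugam, \emph{Galois representations, Mumford--Tate groups and good reduction of abelian varieties}, arXiv:math/0302117.

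\bibitem{R1} M. Raynaud, \emph{Sch\'emas en groupes de type $(p, \dots, p)$}, Bull. Soc. Math. France 102 (1974).

\bibitem{R2} M. Raynaud, \emph{1-motifs et monodromie g\'eom\'etrique}, Ast\'erisque 223 (1994).

\bibitem{VZ} A. Vasiu and T. Zink, \emph{Boundedness results for finite flat group schemes over discrete valuation rings of mixed characteristic}, J. Number Theory 132 (2012).

\bibitem{Wi} J.-P. Wintenberger, \emph{Le corps des normes de certaines extensions infinies de corps locaux; applications}, Ann. Sci. \'Ecole Norm. Sup. 16 (1983).

\bibitem{Y} J. Yelton, \emph{Split degenerate superelliptic curves and $\ell$-adic images of inertia}, arXiv preprint (April 2025).

\end{thebibliography}

\end{document}
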